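# A Many-Body Criterion for Magnetic Moments in Quasicrystal-Related Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a transition metal atom with $N$ degenerate orbitals gives a Curie law in a metallic host with a smooth pseudogap of arbitrary shape. No Hartree-Fock approximation is made. For large $N$, the exact susceptibility has a sharp threshold in the exchange energy, which we give explicitly. The generalized Stoner criterion is sufficient for a moment but not necessary, and it can fail by an arbitrarily large factor. Above the threshold, the Curie moment is fixed by two phase shifts, and a moment survives down to temperatures exponentially small in $N$. The proof rests on a bound, valid for every $N$, on the spin fluctuations that the conduction electrons can carry away.

## 1 Introduction

Only a small fraction of the Mn atoms contribute to the Curie law of Al-Mn and Al-Pd-Mn quasicrystals and approximants, and this fraction is very sensitive to the structure [1,2]. Trambly de Laissardière and Mayou [1] showed that the Hume-Rothery pseudogap invalidates the Friedel-Anderson criterion [3]. They replaced it by

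$$-U\,\frac{\partial N_d}{\partial E_d}\ \ge\ 1, \tag{1}$$

which depends on the position of the atom. They later included Mn-Mn interactions mediated by the conduction electrons [2].

Criterion (1) tests only infinitesimal polarizations. It is also a Hartree result, and quantum fluctuations can remove a Hartree moment at the low temperatures where the Curie law is measured. These fluctuations have been studied numerically for pseudogap and fractal hosts [4], and with slave bosons for quasicrystals [5]. For a well-formed spin in a flat band, scaling theory predicts a Kondo temperature that decreases exponentially with the number of orbitals [6], and the Bethe ansatz is available [7]. We know of no proof that connects a Stoner-type criterion with the exact low-temperature susceptibility in a structured host.

This article gives such a proof for large orbital degeneracy. At fixed temperature, mean-field theory is known to become exact in limits of this type [8]. That method gives no control of the susceptibility at very low temperature, because its error on the free energy is then much larger than $T$. The new ingredient is the fluctuation bound of section 3.

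## 2 Global Stoner criterion

We set $k_B=\mu_B=1$ and $E_F=0$, fix a unit of energy, and write $\beta=1/T$. The d orbitals are labelled by $a=1,\dots,N$ and by the spin $\sigma=\pm1$. Each is coupled to its own channel of sp states, with energies $k\in\delta(\mathbb Z+\frac12)$ and normal-ordered Hamiltonian $H_c$. The continuum limit $\delta\to0$ is always taken first.

For a real function $w$ of compact support, define

$$c_{a\sigma}(w)=\sqrt\delta\sum_k w(k)c_{ka\sigma},\qquad Y^\mu[w]=\sum_{a\sigma\sigma'}\sigma^\mu_{\sigma\sigma'}\,d^\dagger_{a\sigma}c_{a\sigma'}(w)+{\rm h.c.},$$

and $\|w\|^2=\delta\sum_k w(k)^2$. Here $\sigma^0=1$ and $\sigma^{x,y,z}$ are the Pauli matrices. Let $\hat N_d$ be the number of d electrons and $\mathbf M=\sum_a d_a^\dagger\boldsymbol\sigma d_a$ their moment. The Hamiltonian is

$$H=H_c+E_d\hat N_d+Y^0[v]+\frac{A}{4N}(\hat N_d-N)^2-\frac{I}{4N}\mathbf M^2, \tag{2}$$

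with $A\ge0$ and $I>0$. This is the rotationally invariant interaction of Dworin and Narath [9]. For $A=I=U$, its Hartree energy per orbital is the Coulomb energy of Ref. [1], up to a shift of $E_d$.

The host enters through the hybridization width $\pi v(\epsilon)^2$. This function contains the pseudogap, the position of the atom with respect to the Bragg planes, and the scattering by other atoms. We assume only that $v$ is real and $C^2$, has compact support, and satisfies $v(0)\ne0$. No particle-hole symmetry is required. The sp levels outside the support are uncoupled and have no physical effect.

The criterion involves only one-electron quantities. Put

$$\Delta(z)=\int\frac{v(\epsilon)^2\,d\epsilon}{z-\epsilon},\qquad \Delta(i0^+)=\Lambda-i\Gamma,\qquad\Gamma=\pi v(0)^2>0.$$

A non-interacting spin-orbital of energy $E$ has the occupation

$$n(E)=\frac12+\frac1\pi\int_0^\infty{\rm Re}\,\frac{d\nu}{i\nu-E-\Delta(i\nu)}. \tag{3}$$

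This function is smooth. In terms of the d spectral measure $\rho_d$,

$$-n'(E)=2\iint_{\epsilon<0<\epsilon'}\frac{\rho_d(d\epsilon)\rho_d(d\epsilon')}{\epsilon'-\epsilon}>0 .$$

The non-magnetic level $E_0$ is the unique solution of $E_0=E_d+A(n_0-\frac12)$, where $n_0=n(E_0)$. With $\chi_0=-n'(E_0)$, criterion (1) reads $I\chi_0\ge1$.

For trial levels $E_\uparrow,E_\downarrow$, put $n_\sigma=n(E_\sigma)$. The Hartree energy per orbital, measured from the non-magnetic state, is

$$\mathcal E=K(E_\uparrow)+K(E_\downarrow)+\frac A4(n_\uparrow+n_\downarrow-2n_0)^2-\frac I4(n_\uparrow-n_\downarrow)^2, \tag{4}$$

where $K(E)=\int_E^{E_0}[n(E)-n(E')]\,dE'\ge0$ is the cost in band energy. As in the theory of itinerant metamagnetism [10], we compare all polarizations and define

$$I_c=\inf_{E_\uparrow\ne E_\downarrow}\frac{4K(E_\uparrow)+4K(E_\downarrow)+A(n_\uparrow+n_\downarrow-2n_0)^2}{(n_\uparrow-n_\downarrow)^2}. \tag{5}$$

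The spin displaced by the atom, per orbital, is the difference of two Friedel phase shifts:

$$Q=\frac1\pi\left[\arctan\frac{E_\downarrow+\Lambda}{\Gamma}-\arctan\frac{E_\uparrow+\Lambda}{\Gamma}\right]. \tag{6}$$

Let $Q_-$ and $Q_+$ be the smallest and largest values of $|Q|$ over the minimizers of $\mathcal E$. Section 4 shows that these exist.

Finally, let $\chi(T)$ be the contribution of the atom to the zero-field susceptibility, calculated exactly from (2). The field acts on both d and sp electrons, and the susceptibility of the pure host is subtracted.

**Criterion.** *Fix $v,E_d,A,I$. Let $N\to\infty$ and $T\to0$, with $N^{-1}\ln(1/T)\to t\in[0,\infty]$.*

*(a) If $I<I_c$, then $T\chi/N^2\to0$.*

*(b) If $I>I_c$, then $Q_->0$ and*

$$\frac{Q_-^2}{3}-\frac{2t}{\pi^2}\ \le\ \liminf\frac{T\chi}{N^2}\ \le\ \limsup\frac{T\chi}{N^2}\ \le\ \frac{Q_+^2}{3}. \tag{7}$$

Thus a moment of order $N$ occurs above $I_c$ and does not occur below it. It persists down to $T=e^{-tN}$ for every $t<\pi^2Q_-^2/6$. If the minimizer is unique up to spin reversal, the exact susceptibility satisfies

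$$\chi\sim\frac{(NQ)^2}{3T}$$

throughout the range $T\ll1$, $\ln(1/T)\ll N$. The next two sections prove these statements.

## 3 Fluctuations of the moment

From now on $T\le1$, and $C$ denotes constants that depend only on $v,E_d,A,I$. Define

$$\boldsymbol{\mathcal M}=\mathbf M-\mathbf Y[v'],\qquad \mathcal M=\mathcal M^z,\qquad M=M^z .$$

The second term of $\boldsymbol{\mathcal M}$ accounts for the polarization of the host.

**Fluctuation bound.** *For every $N\ge1$,*

$$\max\Big\{0,\ \langle\mathcal M^2\rangle-\frac{2N}{\pi^2}\ln\frac1T\Big\}-CN\ \le\ T\chi\ \le\ \langle\mathcal M^2\rangle+CN. \tag{8}$$

We first need an estimate on commutators. Call an operator collective if it is a sum over $a$ of identical quadratic forms, each acting on one orbital and its channel. The operators $\hat N_d$, $M^\mu$ and $Y^\mu[w]$ are collective, with norms at most $2N$, $N$ and $2N\|w\|$. The commutator of two collective operators is collective, so its norm is of order $N$ and not $N^2$. Also, $[H_c,Y^\mu[w]]$ is collective with form factor $kw(k)$. Expanding the commutators with (2) gives

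$$\|[X,[H,X]]\|\le\begin{cases}CN, & X=\hat N_d,\ M^\mu,\ \mathcal M^\mu,\\ CN\|w\|^2, & X=Y^z[w],\end{cases} \tag{9}$$

for $w$ supported within distance 1 of the support of $v$.

**The susceptibility as a local correlation.** Expand the ratio of the partition functions with and without the atom in powers of $Y^0[v]$. The series converges uniformly in $\delta$, since $Y^0[v]$ is bounded. By Wick's theorem, in a field $h$ each term depends on the host only through

$$\delta\sum_k\frac{v(k)^2e^{-\tau(k-\sigma h)}}{1+e^{-\beta(k-\sigma h)}}\ \longrightarrow\ \int\frac{v(\epsilon+\sigma h)^2e^{-\tau\epsilon}}{1+e^{-\beta\epsilon}}\,d\epsilon .$$

The field on the sp electrons can therefore be replaced by the shift $v\to v(\cdot+\sigma h)$. The Hamiltonian becomes $H-h\mathcal M+\frac12h^2Y^0[v'']+o(h^2)$. The same expansion shows that the first two derivatives in $h$, and $\langle\mathcal M^2\rangle$, converge as $\delta\to0$. Since $\langle\mathcal M\rangle=0$,

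$$T\chi=(\mathcal M,\mathcal M)-T\langle Y^0[v'']\rangle=(\mathcal M,\mathcal M)+O(N). \tag{10}$$

Here $(X,X')=\int_0^1\langle e^{s\beta H}X^\dagger e^{-s\beta H}X'\rangle\,ds$ is the Duhamel scalar product [11].

Write $\mathcal LX=[H,X]$. In an eigenbasis of $H$, one checks that $\mathcal L$ is symmetric for this product and that

$$(X,\mathcal LX')=T\langle[X^\dagger,X']\rangle. \tag{11}$$

For Hermitian $X$ one also has $\langle X^2\rangle=(X,\frac{\beta\mathcal L}2\coth\frac{\beta\mathcal L}2\,X)$. The partial fraction expansion of $\coth$ then gives, with $\omega_j=2\pi jT$,

$$\langle X^2\rangle-(X,X)=2T\sum_{j\ge1}\chi_X(\omega_j),\qquad \chi_X(\omega)=\beta\Big(X,\frac{\mathcal L^2}{\mathcal L^2+\omega^2}X\Big)\ge0. \tag{12}$$

The function $\chi_X^{1/2}$ is a seminorm in $X$, and (11) implies

$$\chi_X(\omega)\le\omega^{-2}\langle[X,[H,X]]\rangle. \tag{13}$$

Equations (10) and (12) give the upper bound in (8), as well as $T\chi\ge-CN$.

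**Low frequencies.** The bound (13) is too weak at small $\omega$. We show that, for $0<\omega\le1$ and $\delta\to0$,

$$\chi_{\mathcal M}(\omega)^{1/2}\le\Big(\frac{2N}{\pi\omega}\Big)^{1/2}+C\sqrt N\,\ln\frac e\omega. \tag{14}$$

The physical reason is that spin is conserved, so it must leave the atom through the $2N$ channels. The bound is analogous to the quantized charge relaxation resistance of mesoscopic capacitors [12], but its proof does not assume a Fermi liquid.

For $q\in\delta\mathbb Z$ with $0<|q|\le1$, let $\rho_q=\sum_{ka\sigma}\sigma\,c^\dagger_{k+q,a\sigma}c_{ka\sigma}$. On states of finite energy, these operators obey the exact relations [13]

$$\rho_q^\dagger=\rho_{-q},\qquad[H_c,\rho_q]=q\rho_q,\qquad[\rho_{-p},\rho_q]=\frac{2Nq}{\delta}\,\mathbb 1_{p=q}. \tag{15}$$

The eigenstates of $H$ are such states, because only finitely many levels are coupled. Moreover $\rho_q$ is bounded relative to $H_c$, so all the thermal averages below converge.

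Put $B_q=\rho_q+M$ and $D_qw=[w(\cdot+q)-w]/q$. The operator $B_q$ commutes with $\hat N_d$ and with the interaction. For each $a$ and $\sigma$,

$$[d^\dagger c(w),B_q]=q\sigma\,d^\dagger c(D_qw),\qquad[c^\dagger(w)d,B_q]=q\sigma\,c^\dagger(D_{-q}w)\,d. \tag{16}$$

Hence $\mathcal LB_q=q\,u_q$, where

$$u_q=\rho_q+R_q,\qquad R_q=\sum_{a\sigma}\sigma\big[d^\dagger c(D_qv)+c^\dagger(D_{-q}v)\,d\big]=R_{-q}^\dagger .$$

Since $M-R_q=B_q-u_q$, we obtain the exact equation of motion

$$\mathcal L(M-R_q)=q\,u_q-\mathcal Lu_q. \tag{17}$$

The scalar products of the $u_q$ can be evaluated whatever the interaction. By (11) and (15),

$$\beta(u_p,u_q)=\frac1q\langle[\rho_{-p}+R_{-p},B_q]\rangle=\frac{2N}\delta\,\mathbb 1_{p=q}+r_{pq},\qquad|r_{pq}|\le CN. \tag{18}$$

The estimate on $r_{pq}$ follows from (16). Indeed, $q^{-1}[R_{-p},B_q]$ is collective, with form factors $D_qD_{-p}v$ and $D_{-q}D_pv$, and both are bounded by $\sup|v''|$.

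We now average (17) with weights $\gamma_q\propto(q^2+\omega^2)^{-1}$, normalized by $\sum_q\gamma_q=1$. Set

$$\bar v=\sum_q\gamma_qD_qv,\qquad \bar{\mathcal M}=M-Y^z[\bar v],\qquad W_0=\sum_q\gamma_qu_q,\qquad W_1=\sum_qq\gamma_qu_q .$$

The weights are even in $q$, so $\mathcal L\bar{\mathcal M}=W_1-\mathcal LW_0$. Apply the Cauchy-Schwarz inequality to each matrix element in an eigenbasis of $H$, and then use (18):

$$\begin{aligned}\chi_{\bar{\mathcal M}}(\omega)&\le\beta(W_0,W_0)+\frac{\beta}{\omega^2}(W_1,W_1)\\&\le\frac{2N}\delta\sum_q\gamma_q^2\Big(1+\frac{q^2}{\omega^2}\Big)+CN\Big(1+\frac{\bar q^{\,2}}{\omega^2}\Big),\end{aligned} \tag{19}$$

where $\bar q=\sum_q|q|\gamma_q$.

Let $\theta=\arctan(1/\omega)$. As $\delta\to0$, the first term of (19) tends to $N/(\theta\omega)$, which is at most $2N/(\pi\omega)+N$. In the same limit,

$$\bar q\to\frac{\omega}{2\theta}\ln(1+\omega^{-2})\le C\omega\ln\frac e\omega .$$

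It remains to compare $\bar{\mathcal M}$ with $\mathcal M$. Their difference is $Y^z[\bar v-v']$, and $\|\bar v-v'\|\le C\bar q$. By (9) and (13), $\chi_{\mathcal M-\bar{\mathcal M}}(\omega)\le CN\bar q^{\,2}/\omega^2$. The triangle inequality now gives (14).

**Summation.** In (12), use (14) for $\omega_j\le1$, and use (9) and (13) for $\omega_j>1$. The leading term is

$$2T\sum_{\omega_j\le1}\frac{2N}{\pi\omega_j}\le\frac{2N}{\pi^2}\Big(1+\ln\frac1T\Big).$$

The other terms contribute at most $CN$, because $\omega^{-1/2}\ln(e/\omega)$ is integrable at 0 and $\omega^{-2}$ is integrable at infinity. Together with (10), this proves (8).

## 4 Energetic determination of the moment

We now calculate the equal-time average in (8). We show that, whenever $N\to\infty$ and $T\to0$, at any relative rate,

$$Q_-^2\le\liminf\frac{\langle\boldsymbol{\mathcal M}^2\rangle}{N^2}\le\limsup\frac{\langle\boldsymbol{\mathcal M}^2\rangle}{N^2}\le Q_+^2. \tag{20}$$

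The argument adapts the approximating Hamiltonian method [8]. Along the sequence, we choose $\delta$ so small that $\langle\boldsymbol{\mathcal M}^2\rangle$ and the one-electron free energies below differ from their continuum values by $o(1)$. Free energies are measured from that of the pure host.

**One-electron problem.** Let $H_0$ be (2) without the interaction. Consider the seven collective operators $X=(\hat N_d,\mathbf M,\boldsymbol{\mathcal M})$, with sources $b=(b_0,\mathbf b,\mathbf b')$. Let $\phi_N(b)$ be the free energy per orbital of $H_0-b\cdot X$. These functions are concave and uniformly Lipschitz.

The product formula for $\cosh$ expresses $\phi_N$ as a sum over Matsubara frequencies. In the limit, this sum becomes

$$\phi(b)=\frac12{\rm tr}\,\mathsf E-\frac1\pi\int_0^\infty\ln\left|\det\frac{i\nu-\mathsf E-\mathsf D(i\nu)}{i\nu}\right|d\nu, \tag{21}$$

with the $2\times2$ matrices

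$$\mathsf E=E_d-b_0-(\mathbf b+\mathbf b')\cdot\boldsymbol\sigma,\qquad \mathsf D(z)=\int\frac{(v+v'\,\mathbf b'\cdot\boldsymbol\sigma)^2}{z-\epsilon}\,d\epsilon .$$

The Riemann sums converge because the integrand is $O(|\ln\nu|)$ at 0 and $O(\nu^{-2})$ at infinity.

For small $\mathbf b'$, the condition $v(0)\neq0$ keeps the inverse of $i\nu-\mathsf E-\mathsf D$ bounded. The matrix $\mathsf D(i\nu)$ is a quadratic polynomial in $\mathbf b'$ with bounded coefficients. Hence $\phi$ is differentiable near $\mathbf b'=0$.

Take $\mathbf b'=0$ and $\mathbf b$ along $z$, so that $\mathsf E={\rm diag}(E_\uparrow,E_\downarrow)$. Then

$$-\nabla\phi(b)=\big(n_\uparrow+n_\downarrow,\ (n_\uparrow-n_\downarrow)\hat z,\ Q\hat z\big). \tag{22}$$

The first two entries follow from (3), and the transverse components vanish by symmetry. For the last entry, an integration by parts gives $\partial_{b'_z}\mathsf D=\sigma^z\Delta'$. The derivative of the integrand of (21) is then $\sum_\sigma\sigma\,\partial_\nu\arg[i\nu-E_\sigma-\Delta(i\nu)]$, and integrating over $\nu$ gives (6).

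**Variational problem.** For $x=(x_0,\mathbf m,\boldsymbol\mu)$ and $|\lambda|\le1$, define

$$\psi(x)=\sup_b[\phi(b)+b\cdot x],\qquad P_\lambda(x)=\frac A4(x_0-1)^2-\frac I4\mathbf m^2-\lambda\boldsymbol\mu^2 .$$

The function $\psi$ is convex, lower semicontinuous, and infinite outside a bounded set. Therefore $g(\lambda)=\min(\psi+P_\lambda)$ is attained on a compact set.

Let $x^*$ minimize $\psi+P_0$. By convexity of $\psi$, the vector $b^*=-\nabla P_0(x^*)$ is a subgradient of $\psi$ at $x^*$. Its $\mathbf b'$ component vanishes, so $\phi$ is differentiable there, and Legendre duality gives $x^*=-\nabla\phi(b^*)$. Up to a rotation, $x^*$ is thus of the form (22).

At any point of the form (22), we have $\psi(x)=\phi(b)+b\cdot x$. Using $\partial\phi/\partial E_\sigma=n_\sigma$ and the equation for $E_0$, we find that $\psi+P_0$ equals $\mathcal E$ plus a constant. The minimizers of $\psi+P_0$ are therefore those of $\mathcal E$, up to rotations, and they have $|\boldsymbol\mu|=|Q|$.

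**Bounds on the exact free energy.** Let $Nf_N(\lambda)$ be the free energy of

$$H_\lambda=H_0+NP_\lambda(X/N)=H-\lambda\boldsymbol{\mathcal M}^2/N .$$

For an upper bound, use the Gibbs state of $H_0-b^*\cdot X$ as a trial state. Its orbitals are independent, so the variances of the $X_i$ are $O(N)$. The mean of $X/N$ is $-\nabla\phi_N(b^*)$, which tends to $x^*$ by concavity. Hence $\limsup f_N(0)\le g(0)$.

For a lower bound, consider the Gibbs state of $H_\lambda-s\cdot X$, with $s$ in the cube $[0,N^{-1/2}]^7$. Put $\kappa_i=\partial\langle X_i\rangle/\partial s_i\ge0$. Since $\|X_i\|\le CN$, the average of $\sum_i\kappa_i$ over the cube is at most $CN^{3/2}$. We choose an $s$ at which this bound holds.

The estimate (9) remains valid for $H_\lambda-s\cdot X$. The inequality $y\coth y\le1+|y|$ and the Cauchy-Schwarz inequality give Harris's bound [11]:

$${\rm Var}\,X_i\le T\kappa_i+\tfrac12(CN\kappa_i)^{1/2}\le CN^{3/2}.$$

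In this state, the mean of $NP_\lambda(X/N)$ is therefore $NP_\lambda(x_N)+O(N^{1/2})$, where $x_N=\langle X\rangle/N$. The source $s$ changes the free energy by $O(N^{1/2})$. The Gibbs variational principle for $H_0-b\cdot X$, applied to this state, now gives for every $b$

$$f_N(\lambda)\ge\phi_N(b)+b\cdot x_N+P_\lambda(x_N)-CN^{-1/2}.$$

Pass to a subsequence on which $x_N$ converges, and then take the supremum over $b$. This yields $\liminf f_N(\lambda)\ge g(\lambda)$.

**End of the proof.** By concavity, $f_N(\lambda)\le f_N(0)-\lambda\langle\boldsymbol{\mathcal M}^2\rangle/N^2$. Let $x_\lambda$ minimize $\psi+P_\lambda$, and let $\boldsymbol\mu_\lambda$ be its last component. The two bounds give

$$\limsup\,\lambda\frac{\langle\boldsymbol{\mathcal M}^2\rangle}{N^2}\le g(0)-g(\lambda)\le\lambda\boldsymbol\mu_\lambda^2 .$$

As $\lambda\to0$, every limit point of $x_\lambda$ minimizes $\psi+P_0$. Dividing by $\lambda$ and letting $\lambda\to0^\pm$ proves (20).

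If $I<I_c$, then by (4) and (5) the only minimizer is $E_\uparrow=E_\downarrow=E_0$, so $Q_+=0$. If $I>I_c$, then $\min\mathcal E<0$. Every minimizer then has $E_\uparrow\ne E_\downarrow$, and $Q_->0$ by compactness. Rotational invariance gives $\langle\mathcal M^2\rangle=\langle\boldsymbol{\mathcal M}^2\rangle/3$. Combining (8) and (20) proves the criterion.

## 5 Effect of the pseudogap and of the Mn position

We first compare $I_c$ with criterion (1). Let $\chi_{\max}=\max_E[-n'(E)]$. Then

$$\frac1{\chi_{\max}}\le I_c\le\frac1{\chi_0}.$$

The upper bound follows from (5) by taking $n_\sigma=n_0+\sigma y$ with $y\to0$. The lower bound follows from $K(E)\ge[n(E)-n_0]^2/(2\chi_{\max})$. Thus $I\chi_0>1$ is a sufficient condition for a moment in the many-body problem at large $N$. It gives the exact threshold when $E_0$ lies at the steepest point of $n(E)$.

In a pseudogap, a moment can occur with $I\chi_0$ arbitrarily small, even for $A=I=U$. To see this, couple the d orbital to a narrow bonding band. Take $v$ to be a smooth peak of width $\eta$ at $\epsilon=-1$, with $\int v^2=1$, plus $\eta$ times a fixed smooth peak at $E_F$ with disjoint support.

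As $\eta\to0$, $\Delta(i\nu)$ tends to $1/(1+i\nu)$ uniformly in $\nu$. By (3), $n(E)$ and $n'(E)$ converge for $E\ne-1$ to those of a two-level system:

$$n(E)=1\quad(E<-1),\qquad n(E)=\frac12-\frac{E+1}{2\sqrt{(E+1)^2+4}}\quad(E>-1).$$

In this limit $\frac16<-n'(E)<\frac14$ for $-1<E\le0$.

Fix $0<U\le\frac12$, and choose $E_d$ so that $E_0=-1+U^2/100$. Take the trial levels $E_\uparrow=-2$ and $E_\downarrow=E_0+y$, where $y=U(1-n_0)\ge U/2$. For $A=I=U$, the interaction part of (4) is $U(n_\uparrow-n_0)(n_\downarrow-n_0)$. Therefore

$$\mathcal E=\int_{-1}^{E_0}[1-n(E)]\,dE+\int_{E_0}^{E_0+y}[n(E)-n_0]\,dE\le\frac{U^2}{100}-\frac{U^2}{48}<0 .$$

On the other hand, $U\chi_0<U/4$. Both strict inequalities persist for small $\eta>0$, so $I>I_c$. This atom gives a Curie law, although criterion (1) fails by a factor larger than $4/U$.

The position of the atom also controls the size of the moment. The Curie constant is set by $Q$, and not by the d polarization $n_\uparrow-n_\downarrow$. Let $\xi=\min_\sigma|E_\sigma+\Lambda|$. Equation (6) gives two cases:

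- If both levels lie on the same side of $-\Lambda$, then $|Q|\le\Gamma/(\pi\xi)$.
- If they lie on opposite sides, then $|Q|\ge1-2\Gamma/(\pi\xi)$.

In a deep pseudogap, $\Gamma\ll\xi$, a polarized atom therefore carries either almost no Curie moment or almost the full moment $N$. The dividing energy is $-\Lambda={\rm P}\!\int v^2\,d\epsilon/\epsilon$. Coupling to antibonding states raises it, and coupling to bonding states lowers it.

Finally, the proof extends to a fixed number $N_{\rm Mn}$ of interacting atoms, with a hybridization that is the same for each orbital index $a$. Then $v$ is a real $N_{\rm Mn}\times N_{\rm Mn}$ matrix, and we assume $v(0)$ invertible. In (15), the number of channels becomes $2NN_{\rm Mn}$. In section 4, $X$ contains the charge and moment of each atom together with the total $\boldsymbol{\mathcal M}$, and the determinant (21) has size $2N_{\rm Mn}$.

The estimates are unchanged, so (7) holds with $t$ replaced by $N_{\rm Mn}t$. Now $Q=|\boldsymbol\mu|$ is the total displaced spin of the possibly non-collinear Hartree ground state. It can vanish for antiparallel moments. The Mn-Mn interactions mediated by the conduction electrons are thereby included to all orders.

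## 6 Conclusion

For large orbital degeneracy, the occurrence of a Curie law in the interacting model is decided by the global threshold (5). The generalized Stoner criterion gives only an upper bound on this threshold, and in a pseudogap that bound can be arbitrarily far from it. Above the threshold, the moment is given by the phase shifts (6). Quantum fluctuations reduce the Curie constant by at most $(2N/\pi^2)\ln(1/T)+O(N)$, so they cannot remove the moment before exponentially low temperatures.

The bound (8) holds for every $N$, but the sharp threshold is an asymptotic statement, and we have not evaluated the corrections for $N=5$. The proof requires equivalent orbitals and a smooth hybridization that does not vanish at $E_F$. Kondo screening is expected below an exponentially small temperature [6], but it is not proved here.
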